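\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\su}{\mathcal{SU}_C(2)}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\bc}{\mathbf{C}}
\newcommand{\kum}{\mathrm{Kum}}

\begin{document}

\title{The invariant quartic of a genus four curve\\
and its Hessian at the trivial bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $C$ be a smooth complex projective curve of genus $g$, and let $\su$ be
the moduli space of semistable rank 2 bundles on $C$ with trivial determinant.
Sending a bundle to its theta divisor defines a morphism
$\phi:\su\to|2\Theta|\cong\bp^{2^g-1}$. Narasimhan and Ramanan identified its
image in low genus. For $g=2$ it is all of $\bp^3$ \cite{NR1}. For a
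nonhyperelliptic curve of genus 3 it is Coble's quartic, the only
Heisenberg-invariant quartic singular along the Kummer variety \cite{C,NR2}.
Oxbury and Pauly discovered that in genus 4 the moduli space itself takes over
the role of the Kummer variety. This note gives a short proof of their result
\cite[theorem 0.1]{OP}.

\begin{theo}\label{main}
Let $C$ have genus 4 and no vanishing theta-null. Then exactly one
Heisenberg-invariant quartic $Q_C\subset|2\Theta|=\bp^{15}$ is singular along
$\phi(\su)$, and this quartic is irreducible.
\end{theo}

Existence is a dimension count with the Verlinde formula, here as in
\cite{OP}. The difficulty lies in uniqueness. Oxbury and Pauly deduce it from
cubic normality of $\phi(\su)$, which they prove by restricting cubics to the
eigenspaces of the points of order two and comparing the restrictions. This
uses the Prym varieties in those eigenspaces, the Schottky--Jung identities,
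and the genus 3 theory of the Coble quartic and its singular locus. For
irreducibility they use a theorem of Beauville on the quadrics containing
$\phi(\su)$. Abe \cite{A} has since proved projective normality in every
genus, but only for a generic curve.

We use none of these results. Instead we look at the Hessian of the quartic at
the single point $\phi(\oo\oplus\oo)$. In section \ref{quartics} we see that
an invariant quartic is determined by this Hessian. In section \ref{hessian}
we see that, for a quartic singular along $\phi(\su)$, the Hessian is a
multiple of the square of one fixed linear form. This takes one
differentiation along a family of secant lines of the Kummer variety, and a
count of eight zeros on $C$. The theorem follows.

Section \ref{complements}, which is not needed for the proof, draws some
consequences: cubic normality, an explicit equation for $Q_C$, uniqueness
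among all quartics, and the case of a vanishing theta-null, left open in
\cite[remark 4.3(i)]{OP}. We do not treat the second theorem of \cite{OP}, on
Prym eigenspaces and quadrisecant planes.

Several of our ingredients are known, although we prove them for completeness.
Lemma \ref{integrate} is Coble's method of integrating cubics, in the form
given by van Geemen \cite{vG} and Beauville \cite{B3} and used in \cite{OP}.
Lemma \ref{orbit}(1) is classical. Lemma \ref{lines} is due to Beauville
\cite{B2} and Bertram \cite{Be}. Lemma \ref{double} is a special case of a
theorem of Pauly and Previato \cite[theorem 1.1]{PP}, for which we give an
elementary argument. Proposition \ref{rankone} could also be deduced from van
Geemen and Izadi's much deeper computation of the embedded tangent spaces of
$\su$ \cite{GI}. The use of the Hessian to determine the quartic appears to be
new.

\section{Preliminaries}\label{prelims}

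From now on $C$ has genus 4, with canonical bundle $K$. Except in proposition
\ref{null} it has no vanishing theta-null, that is, no theta characteristic
with $h^0$ even and positive. In particular it is not hyperelliptic.

Write $J^d=\mathrm{Pic}^d(C)$ and $J=J^0$, and let $\Theta\subset J^3$ be the
divisor of effective classes. For a line bundle $L$ put
$\Theta_L=\{x\mid L\otimes x\in\Theta\}$. Let $\cL=\oo_J(2\Theta_\kappa)$,
where $\kappa$ is any theta characteristic, and let $V=H^0(J,\cL)$. We use
three standard facts.

\medskip\noindent
{\it (a) The theta map} \cite{B1}. The morphism $\phi$ sends $E$ to the
determinantal divisor $\{L\in J^3\mid h^0(L\otimes E)>0\}$. It is equivariant
for the 2-torsion subgroup $J[2]$, and $\phi^*\oo(1)$ is the ample generator
of the Picard group of $\su$. Wirtinger duality identifies $|2\Theta|$ with
the space of lines in $V^\vee$, in such a way that the Kummer map
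$$
\kum:J\to|2\Theta|,\qquad
x\mapsto\phi(x\oplus x^{-1})=\Theta_x+\Theta_{x^{-1}},
$$
is the map defined by $|\cL|$. Thus an element of $V$ is both a linear form on
$|2\Theta|$ and a theta function on $J$. We write $M=\phi(\su)$.

\medskip\noindent
{\it (b) The Verlinde formula} \cite{T}. In genus 4 and level 3 it reads
\begin{equation}\label{verlinde}
h^0(\su,\phi^*\oo(3))=\Bigl(\frac52\Bigr)^{3}
\sum_{j=1}^{4}\Bigl(\sin\frac{j\pi}{5}\Bigr)^{-6}=800.
\end{equation}

\medskip\noindent
{\it (c) Theta functions} \cite{I}. Choose a period matrix $\tau$ for $J$. The
even functions
$X_\sigma(z)=\theta\bigl[{\sigma/2\atop0}\bigr](2z,2\tau)$, for
$\sigma\in\mathbf F_2^4$, are a basis of $V$. So the Kummer map lifts to an
{\it even} holomorphic map
$$
k:\bc^4\to V^\vee,\qquad k(z)=(X_\sigma(z))_\sigma .
$$
We put $o=k(0)$; this vector represents $\phi(\oo\oplus\oo)$. The action of
$J[2]$ on $|2\Theta|$ is induced by the finite Heisenberg group $H$, generated
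by the {\it shifts} $X_\sigma\mapsto X_{\sigma+c}$ and the {\it sign changes}
$X_\sigma\mapsto(-1)^{d\cdot\sigma}X_\sigma$, for $c,d\in\mathbf F_2^4$. A
quartic is {\it invariant} if its equation is fixed by $H$.

Label the theta characteristics by pairs $\kappa=(a,b)$ of elements of
$\mathbf F_2^4$, with first order theta functions $\theta_\kappa$. The
addition formula is
\begin{equation}\label{addition}
\sum_\sigma(-1)^{b\cdot\sigma}X_\sigma(z)X_{\sigma+a}(w)
=\theta_\kappa(z+w)\,\theta_\kappa(z-w).
\end{equation}
By Riemann's singularity theorem, our hypothesis on $C$ means that
$\theta_\kappa(0)\ne0$ whenever $\kappa$ is even, that is, whenever
$a\cdot b=0$.

\section{Invariant quartics}\label{quartics}

\begin{lemm}\label{integrate}
Let $I\subset S^3V$ be an $H$-stable subspace. The invariant quartics whose
partial derivatives all lie in $I$ form a space of dimension at least
$\frac1{16}\dim I$.
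\end{lemm}

\begin{proof}
Give the monomial $X_\rho X_\sigma X_\nu$ the weight
$\rho+\sigma+\nu\in\mathbf F_2^4$. Being stable under sign changes, $I$ is the
sum of its sixteen weight spaces. The shift by $c$ adds $c$ to the weight, so
the space $I_0$ of weight zero has dimension $\frac1{16}\dim I$. For
$F\in I_0$ let $F_c\in I$ be its shift by $c$, and put $Q_F=\sum_cX_cF_c$. We
claim that $Q_F$ is invariant and that
$$
\partial Q_F/\partial X_c=4F_c .
$$
Both claims are linear in $F$, so it is enough to check them on a monomial
$F=X_\rho X_\sigma X_{\rho+\sigma}$ of weight zero. Then
$Q_F=\sum_cX_cX_{c+\rho}X_{c+\sigma}X_{c+\rho+\sigma}$. This is visibly
invariant, and in the product rule each of the four factors contributes $F_c$.
Finally, the formula with $c=0$ shows that $F\mapsto Q_F$ is injective.
\end{proof}

For each of the 136 even characteristics $\kappa=(a,b)$ consider the nonzero
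quadric
$$
\xi_\kappa=\sum_\sigma(-1)^{b\cdot\sigma}X_\sigma X_{\sigma+a}.
$$
The shift by $c$ multiplies it by $(-1)^{b\cdot c}$, and the sign change $d$
multiplies it by $(-1)^{a\cdot d}$. These characters of $H$ are distinct and
$\dim S^2V=136$, so the $\xi_\kappa$ are a basis of $S^2V$.

We use the same letter for a quartic $Q$ and for its symmetric 4-linear form
on $V^\vee$. Up to a constant, the Hessian of $Q$ at $o$ is the quadric
$$
h_Q(v)=Q(o,o,v,v).
$$

\begin{lemm}\label{orbit}
\begin{enumerate}
\item No nonzero form of degree 1 or 2 vanishes on the orbit $Ho$. In
particular none vanishes on $\kum(J)$.
\item If a quartic $Q$ is invariant, or just an eigenvector of $H$, and if
$h_Q=0$, then $Q=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
1. The quadrics vanishing on $Ho$ form an $H$-stable space, which is therefore
spanned by some of the $\xi_\kappa$. But
$\xi_\kappa(o)=\theta_\kappa(0)^2\neq0$ by (\ref{addition}), so this space is
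zero. For a linear form, consider its square.

2. For $\gamma\in H$, the number $Q(\gamma o,\gamma o,v,v)$ is a multiple of
$h_Q(\gamma^{-1}v)=0$. So for every $v$ the quadric $u\mapsto Q(u,u,v,v)$
vanishes on $Ho$, and is zero by part~1.
\end{proof}

\section{The Hessian at the trivial bundle}\label{hessian}

\begin{lemm}\label{lines}
For $x\in J$ and $p,q\in C$, the linear span of $\kum(x)$ and $\kum(x(p-q))$
is contained in $M$.
\end{lemm}

\begin{proof}
Put $y=x(p)$ and consider the nonsplit extensions
$$
0\to y^{-1}\to E_e\to y\to0,\qquad e\in\bp H^1(C,y^{-2}).
$$
Each $E_e$ is semistable, because a line subbundle of positive degree would
split the sequence. So we have a morphism $f:e\mapsto\phi(E_e)$ to $M$. For
general $L\in J^3$ the cohomology of $L\otimes E_e$ is computed by the
coboundary $H^0(Ly)\to H^1(Ly^{-1})$, a $1\times1$ matrix which is linear in
$e$. Its entry is the determinantal equation for the pull-back under $f$ of
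the hyperplane $\{D\mid L\in D\}$. Hence $f^*\oo(1)=\oo(1)$, and the image of
$f$ is a linear space.

For $r\in C$ let $e$ span the kernel of $H^1(y^{-2})\to H^1(y^{-2}(r))$. Then
the inclusion $y(-r)\subset y$ lifts to $E_e$, so that $E_e$ is S-equivalent
to $y(-r)\oplus y^{-1}(r)$ and $f(e)=\kum(y(-r))$. Taking $r=p$ and $r=q$
gives our two points.
\end{proof}

Let $A$ be a trigonal line bundle on $C$, cut out by a ruling of the quadric
through the canonical curve. The pencil $|A|$ has no base point, and
$A^2\not\cong K$ because $A$ is not a vanishing theta-null. By the theorem of
the square there is a section $\ell\in V$ with divisor
$\Theta_A+\Theta_{KA^{-1}}$. Write $C-C\subset J$ for the surface of classes
$\oo(p-q)$.

\begin{lemm}\label{double}
If $s\in V$ vanishes to order at least two at every point of $C-C$, then $s$
is a multiple of $\ell$.
\end{lemm}

\begin{proof}
For general $p,q\in C$, the divisors $p+p'+p''$ and $q+q'+q''$ of $|A|$
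through them consist of six distinct points. Put $y=A(-p-q)$ and consider the
Abel--Jacobi map
$$
\alpha:C\to J,\qquad r\mapsto y^{-1}(r)=A^{-1}(p+q+r).
$$
By Riemann's theorem $\alpha^*\oo(\Theta_\kappa)=\kappa y$, so
$\alpha^*\cL=Ky^2$, which has degree 8. Now $\alpha(p')=\oo(q-p'')$ lies on
$C-C$, and by symmetry so do $\alpha(p'')$, $\alpha(q')$ and $\alpha(q'')$. If
$\alpha^*s$ were nonzero, these four double zeros would be all its zeros. We
would then have
$$
Ky^2\cong\oo(2p'+2p''+2q'+2q'')\cong A^2y^2,
$$
contrary to $A^2\not\cong K$.

So $s$ vanishes at $A^{-1}(p+q+r)$ for general $p,q$ and all $r$, and hence on
$\Theta_A$. This determines $s$ up to a scalar, since
$\cL(-\Theta_A)=\oo(\Theta_{KA^{-1}})$ has $h^0=1$.
\end{proof}

\begin{prop}\label{rankone}
If a quartic $Q$ is singular along $M$, then $h_Q$ is a multiple of $\ell^2$.
\end{prop}

\begin{proof}
Fix $w\in V^\vee$, and let $\delta\in\bc^4$ represent a point of $C-C$. The
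cubic $Q(\cdot,\cdot,\cdot,w)$ vanishes on $M$. By lemma \ref{lines} it
therefore vanishes at $k(z)+t\,k(z+\delta)$ for all $z$ and $t$. The
coefficient of $t$ gives
$$
Q\bigl(k(z),k(z),k(z+\delta),w\bigr)=0 .
$$
Since $k$ is even, $k(z)=o+O(|z|^2)$. It follows that
$$
Q\bigl(o,o,k(z+\delta),w\bigr)=O(|z|^2).
$$
In other words the linear form $Q(o,o,\cdot,w)\in V$, viewed as a theta
function, vanishes to order at least two at $\delta$. As $\delta$ was
arbitrary, lemma \ref{double} gives $Q(o,o,v,w)=\ell(v)\lambda(w)$ for some
linear form $\lambda$. The left side is symmetric in $v$ and $w$, so $\lambda$
is a multiple of $\ell$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $I$ be the $H$-stable space of cubics vanishing on $M$. It is the kernel
of $S^3V\to H^0(\su,\phi^*\oo(3))$. Since $\dim S^3V=816$, formula
(\ref{verlinde}) gives $\dim I\ge16$. By lemma \ref{integrate} there is a
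nonzero invariant quartic $Q_C$ singular along $M$.

On the space of invariant quartics singular along $M$, the linear map
$Q\mapsto h_Q$ is injective by lemma \ref{orbit}(2). It takes values in the
line $\bc\ell^2$ by proposition \ref{rankone}. So $Q_C$ is unique up to a
scalar.

Finally, suppose that $Q_C=FG$ with $\deg F=1$ or $2$. By lemma
\ref{orbit}(1), $F$ is nonzero on a dense open subset of $\kum(J)$, and there
$G$ must be singular. So the partial derivatives of $G$ vanish on $\kum(J)$.
They have degree 2 or 1, and are therefore all zero by the same lemma. This is
absurd, so $Q_C$ is irreducible.
\end{proof}

\section{Complements}\label{complements}

Cubic normality, the main step of the proof in \cite{OP}, is now a
consequence of the theorem.

\begin{cor}
The map $S^3V\to H^0(\su,\phi^*\oo(3))$ is surjective.
\end{cor}

\begin{proof}
By lemma \ref{integrate} and the uniqueness of $Q_C$, its kernel has dimension
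at most $16=816-800$.
\end{proof}

Next we recover the quartic from its Hessian. For any invariant quartic $Q$,
the expression $Q(u,u,v,v)$ is an invariant element of $S^2V\otimes S^2V$. The
characters of the $\xi_\kappa$ are distinct and take the values $\pm1$, so
there are constants $c_\kappa$, for $\kappa$ even, with
\begin{equation}\label{diagonal}
Q(u,u,v,v)=\sum_\kappa c_\kappa\,\xi_\kappa(u)\xi_\kappa(v),\qquad
h_Q=\sum_\kappa c_\kappa\,\theta_\kappa(0)^2\,\xi_\kappa .
\end{equation}

\begin{cor}
Let $\epsilon\in\bc^4$ be a singular point of the zero divisor of Riemann's
theta function $\theta=\theta_{(0,0)}$. Then $Q_C$ has the equation
$$
\sum_{\kappa\ \mathrm{even}}
\frac{\theta_\kappa(2\epsilon)}{\theta_\kappa(0)}\;\xi_\kappa^2=0 .
$$
\end{cor}

\begin{proof}
Let $\Theta_{\kappa_0}$ be the divisor of $\theta$. By Riemann's singularity
theorem $\epsilon$ represents $A\kappa_0^{-1}$ for a trigonal bundle $A$. So
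we may take $\ell(k(z))=\theta(z+\epsilon)\theta(z-\epsilon)$, that is,
$\ell=\sum_\sigma X_\sigma(\epsilon)X_\sigma$ by (\ref{addition}). The sum
defining $\xi_{(a,b)}$ is zero when $(a,b)$ is odd. Summing over $b$ first,
and then using (\ref{addition}) again, we find
$$
16\,\ell^2=\sum_\kappa\xi_\kappa(k(\epsilon))\,\xi_\kappa
=\sum_\kappa\theta_\kappa(2\epsilon)\theta_\kappa(0)\,\xi_\kappa .
$$
The Hessian of $Q_C$ is a nonzero multiple of this. Compare with
(\ref{diagonal}) to obtain the $c_\kappa$, and put $u=v$.
\end{proof}

The invariance in theorem \ref{main} is automatic. For the Coble quartic the
corresponding fact is due to Laszlo \cite{L}; see also
\cite[proposition 2]{B3}.

\begin{prop}
$Q_C$ is the only quartic, invariant or not, that is singular along $M$.
\end{prop}

\begin{proof}
The group $H$ acts on the space of such quartics through
$H/\{\pm1\}\cong J[2]$. So it is enough to show that an eigenvector $Q$ has
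trivial character $\chi$. By lemma \ref{orbit}(2) and proposition
\ref{rankone} we may assume that $h_Q=\ell^2$. For $\gamma\in H$ we have
$\gamma^{-1}=\pm\gamma$, and hence
$$
\ell(\gamma o)^2=Q(o,o,\gamma o,\gamma o)
=\chi(\gamma)\,Q(\gamma^{-1}o,\gamma^{-1}o,o,o)
=\chi(\gamma)\,\ell(\gamma o)^2 .
$$
Thus $\ell(\gamma o)=0$ whenever $\chi(\gamma)=-1$. The commutator pairing on
$H/\{\pm1\}$ is nondegenerate, so there is $\eta\in H$ with
$\eta^{-1}\gamma\eta=\chi(\gamma)\gamma$ for all $\gamma$. Then
$\ell(To)=\ell(\eta^{-1}T\eta o)$ for all $T\in H$. The same holds for all
$T\in\mathrm{End}(V^\vee)$, since $H$ spans this algebra. It follows that
$\eta o$ is proportional to $o$. But no nonzero translation fixes the divisor
$\kum(0)=2\Theta$, so $\eta=\pm1$ and $\chi$ is trivial.
\end{proof}

Finally we allow a vanishing theta-null. Here we quote \cite{PP} in place of
lemma \ref{double}.

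\begin{prop}\label{null}
Let $C$ be a nonhyperelliptic curve of genus 4 with a vanishing theta-null
$\kappa$. Then $\xi_\kappa^2=0$ is the unique invariant quartic singular along
$M$.
\end{prop}

\begin{proof}
The proof of existence is unchanged. By \cite[theorem 1.1(1)]{PP}, for any
nonhyperelliptic curve the sections of $\cL$ singular along $C-C$ have
codimension $\binom g3$ in the space of those vanishing on $C-C$, which has
dimension $2^g-1-\binom{g+1}2$. For $g=4$ they therefore form a line. Since
$\Theta_\kappa\supset C-C$, this line is spanned by $\theta_\kappa^2$, which
by (\ref{addition}) is the linear form $\ell=\xi_\kappa(o,\cdot)$. So
proposition \ref{rankone} holds with this $\ell$. Polarising $\xi_\kappa^2$
gives
\begin{equation}\label{square}
\xi_\kappa^2(u,u,v,v)=\tfrac13\,\xi_\kappa(u)\xi_\kappa(v)
+\tfrac23\,\xi_\kappa(u,v)^2 ,
\end{equation}
so the Hessian of $\xi_\kappa^2$ at $o$ is $\frac23\ell^2$.

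It remains to check that an invariant quartic $Q$ with $h_Q=0$ is zero. The
curve has only one trigonal pencil, so $\kappa$ is its only vanishing
theta-null. By (\ref{diagonal}) we have
$Q(u,u,v,v)=c\,\xi_\kappa(u)\xi_\kappa(v)$, and so $Q=c\,\xi_\kappa^2$. The
form $\xi_\kappa$ is nondegenerate, so we may choose $u,v$ with
$\xi_\kappa(u)=0$ and $\xi_\kappa(u,v)\neq0$. Then (\ref{square}) forces
$c=0$.
\end{proof}

\end{document}
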